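\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=145mm,textheight=230mm,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\title[An explicit endpoint counterexample for projections]{An explicit endpoint counterexample for projections of Frostman measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $1<s<2$. Vergara and Yi recently showed that there is a compact planar set $E$ of positive and finite $s$-dimensional Hausdorff measure such that $\mathcal H^s|_E$ is $s$-Frostman and has no orthogonal projection in $L^{2/(2-s),\infty}$. Both proofs build a finite block of squares or discs and insert it recursively. We give a shorter proof in which $E$ is the closure of the range of one explicit series on $[0,1)$. All the required properties follow from two elementary inequalities for the increments of this series.
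\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Marstrand \cite{Marstrand}, a planar Borel set of dimension larger than $1$ projects onto a set of positive length in almost every direction. The Fourier-analytic method of Kaufman \cite{Kaufman} also gives information on the densities of projected measures, and one may ask how integrable these densities must be.

A finite Borel measure $\mu$ with compact support in $\mathbb R^2$ is called \emph{$s$-Frostman} if $\mu(B(x,r))\le Cr^s$ for some constant $C$ and all $x\in\mathbb R^2$, $r>0$. Put $\pi_e(x)=x\cdot e$ for $e\in S^1$. A measure on the line is said to belong to a function space if it has a density in that space. If $1<s<2$ and $\mu$ is $s$-Frostman, then the Sobolev embedding gives, for almost every $e$,
\[
 (\pi_e)_\#\mu\in L^p(\mathbb R),\qquad 1\le p<p_*:=\frac{2}{2-s};
\]
see \cite[Section~3.1]{DOV}. Answering a question of Peres and Schlag \cite[Section~9.2(ii)]{PS}, Orponen \cite{Orponen} showed that for $p>p_*$ this can fail in every direction. He left the case $p=p_*$ open.

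A density in $L^{p_*,\infty}$ gives each interval $J$ a mass of at most a constant times $|J|^{s/2}$. A counterexample is therefore obtained once there are strips in every direction whose mass is much larger than this. Vergara \cite[Theorem~1]{Vergara} settled the endpoint case in this way.

\begin{theorem}[Vergara]\label{thm:main}
Let $1<s<2$. There is a compact set $E\subset[0,1]^2$ such that $0<\mathcal H^s(E)<\infty$, the measure $\lambda=\mathcal H^s|_E$ is $s$-Frostman, and
\begin{equation}\label{eq:main}
 \sup_J\frac{(\pi_e)_\#\lambda(J)}{|J|^{s/2}}=\infty\qquad\text{for all }e\in S^1,
\end{equation}
where $J$ runs over the intervals with $0<|J|<\infty$. Consequently no projection $(\pi_e)_\#\lambda$ belongs to $L^{p_*,\infty}(\mathbb R)$. The normalised measure $\lambda/\mathcal H^s(E)$ has these properties as well.
\end{theorem}

The purpose of this note is to give a simpler, self-contained proof. The proof in \cite{Vergara} rests on a packing lemma for dyadic squares placed along rays from many centres. The lemma is applied in every parent square, with angles interleaved between the parents and with summable rounding errors. A second proof is due to Yi \cite[Proposition~3.2]{Yi}. He places rows of discs over an auxiliary self-similar Cantor set, tilts them by a shear which is shown to be bi-Lipschitz, and inserts a rotated copy of this block in every parent disc according to a schedule of sectors. His example is moreover Ahlfors regular. That property is not part of Theorem~\ref{thm:main}, and we do not obtain it.

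For the related problem of integrating the $L^p$ norms over the directions, we refer to D\k{a}browski, Orponen and Villa \cite{DOV}, to Liu \cite{Liu}, and to \cite{Yi}, where the full planar range of exponents is determined.

\subsection*{Idea of the proof}
We keep the strategy of the earlier papers. As in \cite{Orponen}, the mass is concentrated near segments, and a segment projects to a short interval when it is almost parallel to the kernel of $\pi_e$. As in \cite{Vergara,Yi}, one generation of segments produces a ratio of order $A$ in \eqref{eq:main} for an arc of directions of length about $A^{-2}$, and these arcs cover every direction infinitely often. As in \cite{Yi}, the length of the segments of one generation is comparable to the thickness of those of the preceding one.

The difference is that we use no parent squares or discs, and hence no block to be packed into them. Each segment is replaced by a comb of short, roughly perpendicular teeth, rooted at equally spaced points along it. The segments of a generation correspond to equal subintervals of $[0,1)$, and the direction of a segment is a fixed Lipschitz function of the left endpoint of its interval. Since the teeth are short, this turning is too slow to bring two of them together. The whole construction is then a single series, and the measure is the image of Lebesgue measure under its sum.

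The parameters come from the following count. Generation $n$ has $K_n$ segments of mass $1/K_n$, length about $R_n$ and thickness about $R_{n+1}$. Their total length is $v_n\approx K_nR_n$. A piece of length $R_{n+1}$ should have mass $R_{n+1}^s$, so we take $v_n=R_{n+1}^{1-s}$. Each segment serves an arc of directions of length $R_{n+1}/R_n$, and we ask that the $K_n$ arcs add up to about $1/n$. This determines $R_{n+1}$ and gives $1/K_n\approx\sqrt n\,R_{n+1}^{s/2}$. The ratio $\sqrt n$ is unbounded, while $\sum 1/n$ diverges.

The devices used here are classical in other settings. Replacing a segment by many short transversal ones is the Venetian blind construction; see \cite{Falconer}. Rotations by small angles with divergent sum were used by Mart\'in and Mattila \cite{MM}; see also \cite[Example~9.2]{Mattila}. Lacunary sawtooth series and digit expansions describe the curves of Besicovitch and Ursell \cite{BU} and the Kakeya-type sets of Sawyer \cite{Sawyer} and Bishop \cite{Bishop}.

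From now on $s\in(1,2)$ is fixed and $\mathbb R^2$ is identified with $\mathbb C$. A dot denotes the real scalar product, and balls are closed. We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$.

\section{A series with slowly turning terms}
Define
\[
 R_1=\frac1{100},\qquad R_{n+1}=\Bigl(\frac{R_n}{\sqrt n}\Bigr)^{p_*}\quad(n\ge1),\qquad v_n=R_{n+1}^{1-s}\quad(n\ge0).
\]
Since $p_*>2$, we have $R_{n+1}\le R_n/100$ and $1\le v_0\le v_1\le\cdots$. Let $K_0=1$, and for $n\ge1$ let $K_n$ be the power of $2$ such that
\begin{equation}\label{eq:K}
 \frac{R_n}{2v_n}<\frac1{K_n}\le\frac{R_n}{v_n}.
\end{equation}
The numbers $R_n/v_n$ are less than $1$ and decrease, so each $K_n$ divides $K_{n+1}$. The recursion says that $R_n=\sqrt n\,R_{n+1}^{1-s/2}$, whence $R_n/v_n=\sqrt n\,R_{n+1}^{s/2}=nR_{n+1}/R_n$. Thus \eqref{eq:K} gives, for $n\ge1$,
\begin{equation}\label{eq:sizes}
 \frac1{K_n}\ge\frac{\sqrt n}{2}R_{n+1}^{s/2}
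 \qquad\text{and}\qquad
 50R_{n+1}\le\frac1{K_n}\le\frac{nR_{n+1}}{R_n}.
\end{equation}

We call $[j/K_n,(j+1)/K_n)$, $0\le j<K_n$, the \emph{intervals of generation $n$}. For $t\in[0,1)$, let $t_n=\lfloor K_nt\rfloor/K_n$ be the left endpoint of the one containing $t$. It is a truncation of the binary expansion of $t$, so it determines $t_0=0,t_1,\dots,t_{n-1}$. Set
\begin{equation}\label{eq:gamma}
 \gamma(t)=\sum_{n=0}^\infty v_n\,(t_{n+1}-t_n)\,u_n(t_n),
 \qquad u_n(t)=i^n\exp\bigl(i\log(n+2+2t)\bigr).
\end{equation}
The unit vectors $u_n$ satisfy
\begin{equation}\label{eq:lip}
 |u_n(t)-u_n(t')|\le\frac{2}{n+2}\,|t-t'|,\qquad t,t'\in[0,1).
\end{equation}
For $n\ge1$, the term of index $n$ in \eqref{eq:gamma} has modulus at most $v_n/K_n\le R_n$. Hence $\gamma\colon[0,1)\to\mathbb R^2$ is a bounded Borel map.

\section{An estimate for increments}
The first part of the following lemma says that $\gamma$ maps each interval of generation $n$ close to a segment. The second part says that the teeth of a comb stay apart.

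\begin{lemma}\label{lem:inc}
Let $n\ge1$ and $t,t'\in[0,1)$.
\begin{itemize}
\item[(a)] If $t_n=t'_n$, then
\[
 |\gamma(t)-\gamma(t')-v_n(t-t')u_n(t_n)|\le6R_{n+1}.
\]
\item[(b)] If $t_{n-1}=t'_{n-1}$ and $t_n\ne t'_n$, then
\[
 |\gamma(t)-\gamma(t')|\ge\tfrac14v_{n-1}|t_n-t'_n|\ge12R_{n+1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $z_n(t)$ be the sum of the terms of index less than $n$ in \eqref{eq:gamma}. It depends only on $t_n$. The terms of index greater than $n$ contribute at most $\sum_{k>n}R_k\le2R_{n+1}$. Replacing $t_{n+1}$ by $t$ in the term of index $n$ changes it by at most $v_n/K_{n+1}\le v_{n+1}/K_{n+1}\le R_{n+1}$. Therefore
\begin{equation}\label{eq:segment}
 |\gamma(t)-z_n(t)-v_n(t-t_n)u_n(t_n)|\le3R_{n+1}.
\end{equation}
Applying this to $t$ and $t'$ proves (a).

For (b), put $d=|t_n-t'_n|$. By \eqref{eq:sizes}, $d\ge1/K_n\ge50R_{n+1}$, which gives the second inequality. For the first, we project onto the unit vector $e=iu_n(t_n)$. We have
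\[
 z_n(t)-z_n(t')=v_{n-1}(t_n-t'_n)u_{n-1}(t_{n-1})
\]
and
\[
 |e\cdot u_{n-1}(t_{n-1})|=\cos\Bigl(\log\frac{n+2+2t_n}{n+1+2t_{n-1}}\Bigr)\ge\frac12,
\]
because the logarithm lies between $0$ and $\log(5/2)<\pi/3$. Also $e\cdot u_n(t_n)=0$, so $|e\cdot u_n(t'_n)|\le d$ by \eqref{eq:lip}. Since $0\le v_n(t'-t'_n)\le R_n\le1/100$, applying \eqref{eq:segment} to $t$ and $t'$ gives
\[
 |e\cdot(\gamma(t)-\gamma(t'))|
 \ge\frac{v_{n-1}d}{2}-\frac d{100}-6R_{n+1}
 \ge\frac{v_{n-1}d}{2}-\frac{13d}{100}
 \ge\frac{v_{n-1}d}{4}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Let $E$ be the closure of $\gamma([0,1))$, and let $\mu$ be the image under $\gamma$ of Lebesgue measure on $[0,1)$. Then $E$ is compact and $\mu$ is a probability measure on $E$. We prove the assertions of the theorem for this set, except for the inclusion in $[0,1]^2$. That inclusion is achieved afterwards by a dilation and a translation, which preserve the other assertions.

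\subsection*{The Frostman bound}
We claim that
\begin{equation}\label{eq:frostman}
 \mu(B(x,r))\lesssim r^s,\qquad x\in\mathbb R^2,\quad r>0.
\end{equation}
This is trivial for $r\ge R_1$. Otherwise choose $n\ge1$ with $R_{n+1}\le r<R_n$, and let $T=\gamma^{-1}(B(x,r))$.

Any $t,t'\in T$ satisfy $t_{n-1}=t'_{n-1}$. If not, Lemma~\ref{lem:inc}(b) at the first index $k\le n-1$ with $t_k\ne t'_k$ would give $2r\ge12R_{k+1}\ge12R_n$. Part (b) at index $n$ now gives $|t_n-t'_n|\le8r/v_{n-1}$, so $T$ meets at most $1+8rK_n/v_{n-1}$ intervals of generation $n$. By part (a), it meets each of them in a set of diameter at most $(2r+6R_{n+1})/v_n\le8r/v_n$. Since $K_n/v_n\le2/R_n$, we conclude that
\[
 \mu(B(x,r))=|T|\lesssim\frac r{v_n}+\frac{r^2}{v_{n-1}R_n}
 =rR_{n+1}^{s-1}+r^2R_n^{s-2}\le2r^s.
\]

\subsection*{Concentration of the projections}
Let $e\in S^1$. There are arbitrarily large $y\ge4$ for which $\exp(i\log y)$ is orthogonal to $e$. Write such a number as $y=n+2+2t$, with $n\ge2$ even and $t\in[0,1)$. As $i^n=\pm1$, we have $e\cdot u_n(t)=0$, and \eqref{eq:lip} gives $|e\cdot u_n(t_n)|\le2/(nK_n)$.

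Let $I$ be the interval of generation $n$ containing $t$. For $t'\in I$ we have $v_n|t-t'|\le R_n$, so Lemma~\ref{lem:inc}(a) and \eqref{eq:sizes} yield
\[
 |\pi_e(\gamma(t))-\pi_e(\gamma(t'))|\le\frac{2R_n}{nK_n}+6R_{n+1}\le8R_{n+1}.
\]
Thus $\pi_e(\gamma(I))$ lies in an interval $J$ of length $16R_{n+1}$, and by \eqref{eq:sizes}
\begin{equation}\label{eq:peak}
 (\pi_e)_\#\mu(J)\ge|I|=\frac1{K_n}\ge\frac{\sqrt n}{32}\,|J|^{s/2}.
\end{equation}
Since $n$ can be taken arbitrarily large, \eqref{eq:main} holds with $\mu$ in place of $\lambda$.

\subsection*{Passage to Hausdorff measure}
Let $\lambda=\mathcal H^s|_E$. Summing \eqref{eq:frostman} over an arbitrary cover of $A\cap E$ shows that $\mu(A)\lesssim\lambda(A)$ for every Borel set $A$. Hence $\mathcal H^s(E)>0$ and $\lambda$ satisfies \eqref{eq:main}.

For the upper bound, let $n\ge1$ and $\delta=R_{n+1}$. Since $\delta^s\le\delta\le1/K_n$, every $t\in[0,1)$ belongs to an interval of length $\delta^s$ contained in one interval of generation $n$. By Lemma~\ref{lem:inc}(a) and the identity $v_n\delta^s=\delta$, the image of this short interval lies in $B(\gamma(t),7\delta)$. It follows that
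\[
 \mu(B(z,8\delta))\ge\delta^s\qquad\text{for all }z\in E.
\]
Given a ball $B(x,r)$, take $n$ so large that $8\delta\le r$, and choose a maximal disjoint family of balls of radius $8\delta$ centred in $E\cap B(x,r)$. It has at most $\delta^{-s}\mu(B(x,2r))$ members, and the concentric balls of radius $16\delta$ cover $E\cap B(x,r)$. Letting $n\to\infty$, we obtain
\[
 \lambda(B(x,r))\le32^s\mu(B(x,2r))\lesssim r^s.
\]
So $\lambda$ is $s$-Frostman, and $\mathcal H^s(E)<\infty$ because $E$ is bounded.

Finally, suppose that some $(\pi_e)_\#\lambda$ has a density $f\in L^{p_*,\infty}$, say $|\{f>y\}|\le(M/y)^{p_*}$ for all $y>0$. Then every bounded interval $J$ satisfies
\[
 \int_Jf\le\int_0^\infty\min\{|J|,(M/y)^{p_*}\}\,\mathrm dy=\frac{2M}{s}\,|J|^{s/2},
\]
contrary to \eqref{eq:main}. All these properties of $\lambda$ are unchanged when it is divided by the constant $\mathcal H^s(E)$, and the theorem is proved.\qed

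\end{document}
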